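\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}\bbC}
\newcommand{\SU}[1]{\mathrm{SU}_{#1}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
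\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Unitarizability of arbitrary analytic families]
{Simultaneous unitarizability of arbitrary analytic families in $\SL{n}$,
and the weight range of symmetric $k$-noids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of analytic maps from a curve into $\SL{n}$ is made unitary by one analytic conjugation if and only if the group it generates is locally bounded. No irreducibility or diagonalizability is assumed. We give an equivalent test, consisting of trace inequalities at one point and an equality of vanishing orders on a discrete set, and a formula for the unitarizer. In two or more variables boundedness is not sufficient, and we give an exact criterion valid in every dimension. We also find all weights for which the monodromy of the symmetric constant mean curvature $k$-noid potentials is unitarizable.
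\end{abstract}

\maketitle

\section*{Introduction}

This paper determines when real analytic maps $M_1,\dots,M_q$ into $\SL{n}$ can be conjugated into $\SU{n}$ by a single analytic map. The question comes from the loop group construction of constant mean curvature (CMC) surfaces~\cite{DPW}. There the $M_j$ are monodromies depending on a spectral parameter, and unitarizing them is the main step in closing the surface.

Rossman and Schmitt~\cite[Theorem~2.7]{RS} answered the question on a curve under three hypotheses: $M_1$ and $M_2$ are irreducible away from isolated points, $M_1$ is analytically diagonalizable near every point, and no two eigenvalues of $M_1$ agree identically. Their criterion is unitarizability at every point, together with a graph condition on the vanishing orders of the entries of $M_2$ in an eigenbasis of $M_1$. The hypotheses exclude all reducible families. They also exclude irreducible families in which no group element has simple spectrum, such as those with values in the adjoint image of $\SL{3}$ in $\SL{8}$.

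We remove all three hypotheses. \emph{On a curve, an analytic unitarizer exists if and only if the group generated by the $M_j$ is locally uniformly bounded} (Theorem~\ref{thm:main}). The same theorem gives a finite test in terms of the operator
\[
\Delta X = X-\frac1q\sum_{j=1}^q M_j^\ast X M_j
\]
on Hermitian matrices. Let $m$ be its generic rank. The test asks that the coefficients of $\det(s+\Delta)$ have the right signs at one point, and that the leading Taylor coefficient of $\Lambda^m\Delta$ have non-zero trace at every point. The last condition is automatic outside a discrete set. When the test is passed, an invariant metric is given by a rational expression in the entries of the $M_j$ and their conjugates. Boundedness can be weakened to growth $o(\abs{t}^{-1/2})$ along a single sequence, and the exponent is sharp (Theorem~\ref{thm:growth}).

We then allow parameter manifolds of any dimension. The test extends to families that are irreducible at one point (Theorem~\ref{thm:irred}). Boundedness, however, is sufficient only in dimension one: in general it is equivalent to unitarizability after a proper change of base (Proposition~\ref{prop:blowup} and Example~\ref{ex:two}). Theorem~\ref{thm:general} gives a necessary and sufficient condition with no hypothesis on the family or on the dimension. It involves a finite jet at each point, whose order we do not estimate. It contains the local-to-global theorem~\cite[Theorem~1.10]{RS}, which was proved for irreducible pairs on curves. The results pass to infinite sets of maps and to all reductive groups (Proposition~\ref{prop:groups}).

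A weaker notion, $r$-unitarization, lets the conjugating loop be singular on the unit circle. For $\SL{2}$ it was studied by Schmitt, Kilian, Kobayashi and Rossman~\cite{SKKR} and by Dorfmeister and Wu~\cite{DW}, who treat arbitrary finite sets of loops. For $\SL{n}$ it was characterized in~\cite[Theorem~4.4]{RS} when two of the loops are irreducible. Theorem~\ref{thm:runi} needs no such assumption. Finally, Theorem~\ref{thm:knoid} finds the exact range of weights for the symmetric $k$-noid potentials of~\cite{RS}. In $\bbH^3$ this range has further intervals when the mean curvature is close to $1$. Corresponding intervals for mean curvature exactly $1$ were found by Rossman, Umehara and Yamada~\cite[Remark~6.11]{RUY}. Other loop group constructions of $k$-noids are in~\cite{Sch,Rau}.

Several ideas are borrowed. The reduction to a linear system for an invariant form is from~\cite{RS}. For constant matrices, the equivalence of boundedness and unitarizability is classical~\cite{Au}. Positive operators such as $1-\Delta$ are a standard tool in similarity problems~\cite{Pop,Pas}, and Section~\ref{sec:pointwise} is of that kind. The passage from smooth to analytic solutions, and its failure in finite differentiability, have counterparts for the similarity of holomorphic matrices~\cite{Lei}. Bounded symmetrizers that cannot be chosen continuous are known for hyperbolic systems~\cite{Met}, and blowing up is a familiar device in multiparameter perturbation theory~\cite{KP}.

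\section{Pointwise unitarizability for $\SL{n}$}\label{sec:pointwise}

\subsection{Preliminaries}

Throughout, $\calD$ is a connected real analytic manifold without boundary. It is called a \emph{curve} if it has dimension one. A \emph{family} $M=(M_1,\dots,M_q)$, $q\ge1$, consists of analytic maps $\calD\to\SL{n}$. A \emph{unitarizer} is a map $V:\calD\to\SL{n}$ such that every $VM_jV^{-1}$ takes values in $\SU{n}$. The family is \emph{unitarizable} if it has an analytic unitarizer. It is \emph{unitarizable at $x$} if the constant matrices $M_j(x)$ have a unitarizer.

Let $\Gamma_x$ be the group generated by the $M_j(x)$. Using the operator norm, put
\[
\beta(x)=\sup\{\norm{g} : g\in\Gamma_x\}\in[1,\infty].
\]

Let $\calH$ be the real vector space of Hermitian $n\times n$ matrices, with inner product $\tr XY$. We call $X\in\calH$ \emph{invariant} if $M_j^\ast XM_j=X$ for all $j$. If $V$ is a unitarizer, then $V^\ast V$ is invariant and positive definite. If $H$ is invariant and positive definite, then
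\begin{equation}\label{eq:V}
V=(\det H)^{-1/(2n)}H^{1/2}
\end{equation}
is a unitarizer. Both constructions preserve analyticity and $C^k$ regularity. Averaging over the closure of $\Gamma_x$ shows that $M$ is unitarizable at $x$ exactly when $\beta(x)<\infty$.

\subsection{The averaging operator}

Define endomorphisms of $\calH$ by
\[
TX=\frac1q\sum_{j=1}^qM_j^\ast XM_j,\qquad \Delta=1-T,
\]
and let $\sigma_i=\tr\Lambda^i\Delta$, so that $\sigma_0=1$ and
\[
\det(s+\Delta)=\sum_{i=0}^{n^2}\sigma_i s^{n^2-i}.
\]
Replacing $M_j$ by $VM_jV^{-1}$ conjugates $\Delta$ by the map $X\mapsto V^\ast XV$, which preserves positivity. The $\sigma_i$ are determined by traces of words: $\tr T^l$ is the mean of $\abs{\tr w}^2$ over the $q^l$ products $w$ of $l$ of the $M_j$.

In the rest of this section the $M_j$ are constant. We use the strict concavity of $\log\det$ on positive definite matrices. In particular, the set
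\[
\calK=\{X\in\calH : X\ge0,\ \det X\ge1\}
\]
is closed and convex.

\begin{lemma}\label{lem:fixed}
If $X$ is positive definite and $\Delta X=0$, then $X$ is invariant.
\end{lemma}

\begin{proof}
The matrices $M_j^\ast XM_j$ have the same determinant as their mean $X$. By strict concavity they are all equal to $X$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $m=\rank\Delta$. The matrices $M_1,\dots,M_q$ are unitarizable if and only if
\begin{equation}\label{eq:signs}
\sigma_1,\dots,\sigma_{m-1}\ge0,\qquad\sigma_m>0.
\end{equation}
In that case $\calH=\ker\Delta\oplus\im\Delta$, and $\ker\Delta$ is the space of invariant matrices. The projection $\Pi$ onto $\ker\Delta$ along $\im\Delta$ satisfies
\begin{equation}\label{eq:bounds}
\Pi\id\in\calK,\qquad \norm{\Pi}\le\beta^2,\qquad \beta^2\le n\tr\Pi\id\le n^2\norm{\Pi}.
\end{equation}
\end{lemma}

\begin{proof}
Assume~\eqref{eq:signs}. Since $\sigma_i=0$ for $i>m$, the eigenvalue $0$ of $\Delta$ has algebraic multiplicity $n^2-m=\dim\ker\Delta$. This gives the direct sum, and $s(s+\Delta)^{-1}\to\Pi$ as $s\to0$.

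We have $\det(s+\Delta)>0$ for $s>0$, so $T$ has no real eigenvalue larger than $1$. A linear map preserving a closed, pointed convex cone with non-empty interior has its spectral radius as an eigenvalue~\cite{Bir}. As $T$ preserves the semidefinite cone, its spectral radius is at most $1$. Hence for $s>0$
\[
s(s+\Delta)^{-1}\id=\sum_{l\ge0}\frac{s}{(1+s)^{l+1}}\,T^l\id .
\]
The coefficients have sum $1$, and $T^l\id$ is a mean of matrices $w^\ast w\in\calK$. So the sum lies in $\calK$, and so does its limit $\Pi\id$. By Lemma~\ref{lem:fixed}, $\Pi\id$ is invariant. Thus the matrices are unitarizable.

Conversely, suppose they are unitarizable. To prove~\eqref{eq:signs} and identify $\ker\Delta$, we may take them to be unitary. Then $T$ is a mean of isometries of $\calH$, and by strict convexity of the norm its fixed vectors are the invariant ones. Since $\norm{T}\le1$, the eigenvalue $0$ of $\Delta$ is semisimple, and the other $m$ eigenvalues have positive real part. They are real or occur in conjugate pairs, so $\sigma_1,\dots,\sigma_m>0$.

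For the estimates, return to the given matrices. Let $K$ be the compact closure of the group they generate, with Haar probability measure $dg$. The operator $X\mapsto\int_Kg^\ast Xg\,dg$ is the identity on $\ker\Delta$ and vanishes on $\im\Delta$. It therefore equals $\Pi$, and $\norm{\Pi}\le\beta^2$.

Put $H=\Pi\id$ and fix a unit vector $v\in\bbC^n$. The functions $g\mapsto v^\ast gu$, $u\in\bbC^n$, form a subspace of $L^2(K)$ that is stable under right translation and has dimension at most $n$. If $(e_i)$ is an orthonormal basis of it, then $\sum\abs{e_i}^2$ is translation invariant, and so equals that dimension. Every $f$ in the subspace therefore satisfies $\abs{f(\id)}^2\le n\int\abs{f}^2$. Taking $u=v$ gives
\[
1\le n\int_K\abs{gv}^2\,dg=n\,v^\ast Hv .
\]
Thus $\id\le nH$, and $g^\ast g\le n\,g^\ast Hg=nH$ for $g\in K$. Hence $\beta^2\le n\tr H$. Lastly, $\tr H=\langle\Pi\id,\id\rangle\le n\norm{\Pi}$.
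\end{proof}

\section{Local conditions for unitarizability on a curve}\label{sec:curve}

\subsection{Infinitesimal semisimplicity}

Let $M$ be a family on $\calD$, for now of any dimension. From here on, $m$ denotes the maximum of $\rank\Delta$ on $\calD$. It is attained outside a nowhere dense analytic subset. Let $Z$ be the zero set of $\sigma_m$.

At a point outside $Z$ the rank of $\Delta$ is $m$, and $\calH=\ker\Delta\oplus\im\Delta$. The Cayley--Hamilton theorem on $\im\Delta$ shows that the projection onto the kernel is
\begin{equation}\label{eq:Pi}
\Pi=\frac1{\sigma_m}\sum_{i=0}^m(-1)^i\sigma_{m-i}\Delta^i .
\end{equation}
So $\Pi$ is meromorphic on $\calD$ whenever $\sigma_m\not\equiv0$.

\begin{definition}
The family $M$ is \emph{infinitesimally semisimple} at $p$ if $\sigma_m\not\equiv0$ and $\sigma_m$ divides every entry of $\Lambda^m\Delta$ in the ring of analytic germs at $p$.
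\end{definition}

This is automatic for $p\notin Z$, and it is unaffected by analytic conjugation. On a curve it is the single equality
\begin{equation}\label{eq:ord}
\ord_p\tr\Lambda^m\Delta=\ord_p\Lambda^m\Delta ,
\end{equation}
where the right side is the least order of an $m\times m$ minor of $\Delta$. Equivalently, the leading Taylor coefficient of $\Lambda^m\Delta$ has non-zero trace.

\begin{lemma}\label{lem:ss}
Suppose $\sigma_m\not\equiv0$. Then $M$ is infinitesimally semisimple at $p$ if and only if $\Pi$ extends analytically to $p$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Otherwise work outside $Z$ and put $E=1-\Pi$. We have $\Delta=\Delta E$, and $\Lambda^m\Delta$ acts on the line $\Lambda^m(\im\Delta)$ by the scalar $\sigma_m$. Therefore
\[
\Lambda^m\Delta=\sigma_m\,\Lambda^mE .
\]
If $E$ extends analytically, so does $\Lambda^mE$. Conversely, let $Y$ be a constant endomorphism of $\calH$. Then
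\[
\tr\bigl(\Lambda^mE\circ\Lambda^m(1+tY)\bigr)
=\det\bigl((1+tEY)|_{\im E}\bigr)=1+t\tr(EY)+O(t^2).
\]
So the entries of $E$ are constant linear combinations of those of $\Lambda^mE$.
\end{proof}

\begin{lemma}\label{lem:suff}
Suppose that~\eqref{eq:signs} holds at one point of $\calD$, and that $M$ is infinitesimally semisimple at every point of $Z$. Then $H=\Pi\id$ is analytic, invariant and positive definite on $\calD$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ss}, $H$ is analytic on $\calD$, and $\Delta H=0$ by continuity. Let $U$ be the open set where $H$ is positive definite. By Lemma~\ref{lem:point} it contains the given point. By Lemma~\ref{lem:fixed}, $H$ is invariant on $U$, so $M$ is unitarizable at each point of $U$.

Lemma~\ref{lem:point} now gives $H\in\calK$ on $U\setminus Z$. This set is dense in $U$, so $H\in\calK$ on the closure of $U$. Hence $U$ is closed, and $U=\calD$.
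\end{proof}

\subsection{Simultaneous unitarization}

\begin{theorem}[Unitarization theorem]\label{thm:main}
For any analytic maps $M_1,\dots,M_q$ from a curve $\calD$ into $\SL{n}$, the following are equivalent:
\begin{enumerate}
\item $M$ is unitarizable.
\item $\beta$ is locally bounded on $\calD$.
\item The inequalities~\eqref{eq:signs} hold at some point of $\calD$, and $M$ is infinitesimally semisimple at each zero of $\sigma_m$.
\end{enumerate}
When they hold, \eqref{eq:V} with $H=\Pi\id$ and $\Pi$ as in~\eqref{eq:Pi} is an analytic unitarizer.
\end{theorem}

\begin{proof}
If $V$ is a unitarizer, then $\beta\le\norm{V}\norm{V^{-1}}$. So (1) implies (2).

Assume (2). Then $M$ is unitarizable at every point. By Lemma~\ref{lem:point}, \eqref{eq:signs} holds wherever $\rank\Delta=m$, and there $\norm{\Pi}\le\beta^2$. A locally bounded meromorphic function of one real variable is analytic. Hence (3) follows from Lemma~\ref{lem:ss}.

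Lemma~\ref{lem:suff} shows that (3) implies (1), and gives the formula.
\end{proof}

\subsection{Growth at a singular point}

\begin{theorem}\label{thm:growth}
Let $M$ be a family on a curve, and let $t$ be a coordinate centered at $p$.
\begin{enumerate}
\item If $\beta(t_i)=o(\abs{t_i}^{-1/2})$ along some sequence of non-zero $t_i\to0$, then $M$ is unitarizable on a neighborhood of $p$.
\item Suppose $M$ is unitarizable at each point of a punctured neighborhood of $p$. Then there is an integer $\kappa_p\ge0$ such that $\abs{t}^{\kappa_p}\beta(t)$ lies between positive constants for small $t\ne0$. The pole order of $\Pi$ at $p$ is $2\kappa_p$, and $M$ is unitarizable on a neighborhood of $p$ if and only if $\kappa_p=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For large $i$ we have $\rank\Delta(t_i)=m$ and $\beta(t_i)<\infty$. By Lemma~\ref{lem:point}, \eqref{eq:signs} holds at $t_i$, and $\norm{\Pi(t_i)}=o(\abs{t_i}^{-1})$. So $\Pi$ has no pole at $p$. Apply Lemmas~\ref{lem:ss} and~\ref{lem:suff} on an interval about $p$ that contains no other zero of $\sigma_m$.

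(2) The meromorphic function $\tr\Pi\id$ is at least $n$ on both sides of $p$, since $\Pi\id\in\calK$. Its order is therefore $-2\kappa_p$ for an integer $\kappa_p\ge0$. By~\eqref{eq:bounds}, the quantities $\tr\Pi\id$, $\norm{\Pi}$ and $\beta^2$ are comparable. The last assertion follows from (1) and Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Take $q=1$. For $M_1=\exp i\bigl(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\bigr)$ we have $\beta(t)=O(t^{-1/2})$ as $t\to0^+$, while $M_1(0)$ is a non-trivial unipotent matrix. So $o$ cannot be replaced by $O$ in~(1). The map $M_1=\exp i\bigl(\begin{smallmatrix}t^2&t\\0&-t^2\end{smallmatrix}\bigr)$ is unitarizable at every point near $0$, including $0$, but has $\kappa_0=1$.
\end{example}

\section{Simultaneous unitarizability in several variables}\label{sec:several}

In this section $\calD$ has any dimension $d$.

\subsection{Irreducible families and bounded families}

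\begin{theorem}\label{thm:irred}
Suppose that at some point of $\calD$ the $M_j$ have no common invariant subspace other than $0$ and $\bbC^n$. Then conditions (1) and (3) of Theorem~\ref{thm:main} are equivalent, and the formula for the unitarizer remains valid.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:suff} shows that (3) implies (1). Assume (1). After an analytic conjugation the $M_j$ are unitary. Schur's lemma gives $m=n^2-1$. Wherever this rank is attained, \eqref{eq:signs} holds and $\Pi X=\frac1n(\tr X)\id$. So $\Pi$ is constant, and Lemma~\ref{lem:ss} gives (3).
\end{proof}

The hypothesis cannot be dropped when $d\ge2$. For $A=\bigl(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\bigr)$ the map $e^{iA}$ is unitary, but $\Pi$ is the orthogonal projection onto the span of $\id$ and $A$, which has no limit at the origin. We next describe what boundedness gives.

\begin{proposition}\label{prop:blowup}
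The function $\beta$ is locally bounded if and only if there are an analytic manifold $\widetilde\calD$ and a proper surjective analytic map $\pi:\widetilde\calD\to\calD$ such that $M\circ\pi$ is unitarizable on each component.
\end{proposition}

\begin{proof}
If $\pi$ exists, then $\beta\circ\pi$ is locally bounded, and so is $\beta$.

Conversely, let $\beta$ be locally bounded. By Lemma~\ref{lem:point}, $\sigma_m\not\equiv0$, \eqref{eq:signs} holds outside $Z$, and $\norm{\Pi}\le\beta^2$ there. By Hironaka's theorem in the form of~\cite[\S4]{BM}, there is a proper surjective analytic $\pi$, a local isomorphism on a dense open set, such that $\sigma_m\circ\pi$ is locally a monomial times a unit. A locally bounded quotient of an analytic function by a monomial is analytic. Hence $\Pi\circ\pi$ is analytic, and Lemmas~\ref{lem:ss} and~\ref{lem:suff} apply on each component.
\end{proof}

\begin{example}\label{ex:two}
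Fix an integer $N\ge2$. On the square $\abs{x},\abs{y}<1$ let
\[
M_1=e^{iA},\qquad A=\begin{pmatrix}a&b+c\\b-c&-a\end{pmatrix},\qquad
a=x^N,\quad b=y^N,\quad c=(xy)^{N-1}.
\]
Here $c^2\le\abs{ab}\le\frac12(a^2+b^2)$, so the eigenvalues $\pm\sqrt{a^2+b^2-c^2}$ of $A$ lie in $(-\pi,\pi)$. Taking logarithms, a positive definite $X$ is invariant exactly when $XA=A^tX$.

We may replace $X$ by its real part and scale it to $\bigl(\begin{smallmatrix}1+u&v\\v&1-u\end{smallmatrix}\bigr)$ with $u^2+v^2<1$. The equation becomes
\[
c=va-ub .
\]
One solution is $(v,-u)=c\,(a,b)/(a^2+b^2)$, extended by $0$ at the origin. It satisfies $u^2+v^2\le\frac12$ and is homogeneous of degree $N-2$. So $\beta$ is bounded, and for $N\ge3$ there is a $C^{N-3}$ unitarizer.

There is no $C^{N-2}$ unitarizer near the origin. Otherwise Taylor expansion of $u$ and $v$ to order $N-2$ would put $(xy)^{N-1}$ in the polynomial ideal $(x^N,y^N)$.

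Adding an identity block and extra variables gives examples for all $n\ge2$ and $d\ge2$. Thus in these dimensions boundedness does not give even a continuous unitarizer, and a $C^k$ unitarizer does not give a $C^{k+1}$ one.
\end{example}

\subsection{The general criterion}

Fix $p\in\calD$. Let $L$ be the module of analytic $\calH$-valued germs at $p$, and let $\frakm$ be the maximal ideal of the ring of real analytic germs. Put
\[
S_p=\{X(p): X\in L,\ \Delta X=0\},\qquad
S_p^k=\{X(p): X\in L,\ \Delta X\in\frakm^kL\}.
\]
The space $S_p^k$ is found by solving a finite linear system in the Taylor coefficients of $X$ of degree less than $k$. Define $S_p'$ like $S_p$, using the transposed operator $\Delta'Y=Y-\frac1q\sum M_jYM_j^\ast$.

\begin{lemma}\label{lem:AR}
For all sufficiently large $k$, $S_p^k=S_p$. The same holds for $\Delta'$.
\end{lemma}

\begin{proof}
By the Artin--Rees lemma, $\Delta L\cap\frakm^kL\subset\frakm\,\Delta L=\Delta(\frakm L)$ for large $k$. So if $\Delta X\in\frakm^kL$, then $\Delta(X-Y)=0$ for some $Y$ with $Y(p)=0$.
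\end{proof}

The next lemma uses a standard dimension argument from Stein theory.

\begin{lemma}\label{lem:global}
There are finitely many analytic solutions $X_i:\calD\to\calH$ of $\Delta X=0$ whose values span $S_p$ at every $p\in\calD$.
\end{lemma}

\begin{proof}
By~\cite{Gr}, $\calD$ has a Stein complexification $\Omega$ to which $\Delta$ extends holomorphically, as an endomorphism of $\calH\otimes\bbC$. Let $\calF$ be the Fr\'echet space of holomorphic solutions of $\Delta X=0$ on $\Omega$, and let $F_z=\{X(z):X\in\calF\}$. The kernel sheaf of $\Delta$ is coherent, so Cartan's Theorem~A gives $S_p\subset F_p$ for $p\in\calD$.

The sets $Z_j=\{z:\dim F_z\le j\}$ are analytic. Given a finite subset of $\calF$, let $Y_j\supset Z_j$ be the analytic set where its values span a space of dimension at most $j$. We enlarge the subset until $Y_j=Z_j$ for all $j$, by induction on $j$. Enlarging preserves the equalities already obtained.

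Suppose $Y_{j-1}=Z_{j-1}$, both sets being empty when $j=0$. In each irreducible component of $Y_j$ not contained in $Z_j$, choose a point outside $Z_j$. At each of these countably many points $z$, the present span has dimension exactly $j$, and $\dim F_z>j$. So the $X\in\calF$ with $X(z)$ in that span form a proper closed subspace. By Baire's theorem some $X$ lies in none of these subspaces. Adjoining $X$ removes all the chosen points from $Y_j$, and so lowers the dimension of $Y_j\setminus Z_j$. After at most $d+1$ steps, $Y_j=Z_j$.

We obtain finitely many $X\in\calF$ spanning every $F_z$. On $\calD$, take the corresponding maps $X+X^\ast$ and $i(X-X^\ast)$.
\end{proof}

\begin{theorem}[Unitarization theorem in any dimension]\label{thm:general}
For any family $M$ on $\calD$, the following are equivalent:
\begin{enumerate}
\item $M$ is unitarizable.
\item Every point has a neighborhood on which $M$ has a $C^\infty$ unitarizer.
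\item For all $p$ and $k$, the space $S_p^k$ contains a positive definite matrix.
\item For all $p$, we have $\calH=S_p\oplus(S_p')^\perp$, and the component of $\id$ in $S_p$ is positive definite.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). The Taylor polynomials of $V^\ast V$ show that (2) implies (3).

Assume (1). To obtain (4), we show that the direct sum holds and that the projection onto $S_p$ preserves positive definiteness. These statements are unchanged by analytic conjugation, so let the $M_j$ be unitary. Each of the equations $\Delta X=0$ and $\Delta'X=0$ then says that $X$ commutes with the $M_j$. The values at $p$ of all analytic matrix germs commuting with the $M_j$ form a unital $\ast$-algebra $\mathcal A$, and $S_p=S_p'=\mathcal A\cap\calH$. So the sum is direct and orthogonal. By the double commutant theorem, the projection onto $S_p$ is the average of $X\mapsto u^\ast Xu$ over the unitary group of the commutant of $\mathcal A$. It therefore preserves positive definiteness.

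Finally, assume (3) or (4). Using Lemma~\ref{lem:AR} in the first case, each $S_p$ contains a positive definite matrix. With $X_1,\dots,X_l$ as in Lemma~\ref{lem:global}, the set
\[
\Bigl\{(p,c)\in\calD\times\bbR^l : \textstyle\sum c_iX_i(p)\text{ is positive definite}\Bigr\}
\]
is open and has non-empty convex fibers. A partition of unity gives a continuous section. Analytic maps $\calD\to\bbR^l$ are dense among continuous ones in the strong topology~\cite[Chapter~2, \S5]{Hir}, so there is also an analytic section $c$. Then $H=\sum c_iX_i$ is analytic and positive definite, with $\Delta H=0$. Lemma~\ref{lem:fixed} and~\eqref{eq:V} give (1).
\end{proof}

\subsection{Infinite sets and reductive groups}

Let $G\subset\SL{n}$ be a real algebraic subgroup stable under $g\mapsto g^\ast$. Every real or complex reductive linear algebraic group can be realized in this way, and $G\cap\SU{n}$ is a maximal compact subgroup.

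\begin{proposition}\label{prop:groups}
\mbox{}
\begin{enumerate}
\item Any set of analytic maps $\calD\to\SL{n}$ has a finite subset whose analytic unitarizers unitarize the whole set.
\item A unitarizable set of $G$-valued maps has a $G$-valued analytic unitarizer.
\end{enumerate}
Hence, on a curve, a set of analytic $G$-valued maps is analytically conjugate in $G$ into a maximal compact subgroup if and only if it generates a locally bounded group.
\end{proposition}

\begin{proof}
(1) Choose a finite subset for which the generic dimension of the space of invariant matrices is least. Adjoining another map leaves this space unchanged on a dense open set. So a continuous form invariant for the subset is invariant for the other map.

(2) Let $\mathcal P$ be the symmetric space of positive definite matrices of determinant $1$. The subset $\mathcal P_G=G\cap\mathcal P$ is a closed totally geodesic submanifold. It is stable under square roots and under the isometries $X\mapsto g^\ast Xg$, $g\in G$ (see~\cite[Chapter~II.10]{BH}). As $\mathcal P$ is simply connected and non-positively curved, the normal exponential map of $\mathcal P_G$ is an analytic diffeomorphism. So the nearest point projection $\mathrm{pr}:\mathcal P\to\mathcal P_G$ is analytic and $G$-equivariant. If $V$ is an analytic unitarizer, then $\mathrm{pr}(V^\ast V)$ is invariant, and its square root is the required map.
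\end{proof}

\section{Simultaneous $r$-unitarization}

Let $M$ be a family on the unit circle $\bbS^1$, with coordinate $\lambda$. As in~\cite[Definition~4.3]{RS}, an \emph{$r$-unitarizer} is a holomorphic $\SL{n}$-valued map $V$ on an annulus $r<\abs{\lambda}<1$, to which the $M_j$ extend, with two properties. It extends holomorphically across all but finitely many points of $\bbS^1$, and each $VM_jV^{-1}$ extends across all of $\bbS^1$ and is unitary there.

\begin{theorem}[$r$-unitarization theorem]\label{thm:runi}
For any family $M$ on $\bbS^1$, the following are equivalent:
\begin{enumerate}
\item $M$ has an $r$-unitarizer for some $r\in(0,1)$.
\item $M$ is unitarizable at all but finitely many points.
\item $\sigma_1,\dots,\sigma_m\ge0$ on $\bbS^1$, and $\sigma_m\not\equiv0$.
\end{enumerate}
The $r$-unitarizer can be chosen holomorphic on the open unit disk, and holomorphic near every point of $\bbS^1$ in a neighborhood of which $M$ is unitarizable.
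\end{theorem}

\begin{proof}
Clearly (1) implies (2). Lemma~\ref{lem:point} shows that (2) and (3) are equivalent.

Assume (2). With $\kappa_p$ as in Theorem~\ref{thm:growth}, set
\[
X=\Bigl(\prod_{p\in Z}\abs{\lambda-p}^{2\kappa_p}\Bigr)\Pi\id .
\]
Then $X$ is analytic, invariant and semidefinite. It is positive definite except possibly at the points with $\kappa_p>0$.

We divide out its zeros, as in the Fej\'er--Riesz theorem. If $\det X(p)=0$, choose a constant unitary $W$ such that the first row and column of $W^\ast XW$ vanish at $p$. The first diagonal entry is non-negative, so it vanishes to order at least two. Hence $X=R_1^\ast X_1R_1$, where
\[
R_1=\diag(\lambda-p,1,\dots,1)\,W^{-1},
\]
$X_1$ is analytic and semidefinite, and $\det X_1=\abs{\lambda-p}^{-2}\det X$. After finitely many steps, $X=R^\ast X_0R$ with $X_0$ analytic and positive definite. Here $R$ is a matrix polynomial whose determinant vanishes only at points of $\bbS^1$ with $\kappa_p>0$.

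The meromorphic loops $RM_jR^{-1}$ preserve $X_0$. They are thus bounded, hence analytic, and they have an analytic unitarizer $C$. The Iwasawa decomposition~\cite[Chapter~8]{PS} gives $C=FB$, with $F$ unitary on $\bbS^1$ and $B$ a holomorphic $\SL{n}$-valued map near the closed disk. Then $B$ also unitarizes the $RM_jR^{-1}$. Since $\det R$ has no zeros in the open disk, $V=(\det R)^{-1/n}BR$ is defined there and has the stated properties.
\end{proof}

\section{Symmetric $k$-noids}

\subsection{Symmetric $k$-noid potentials}

Let $k\ge3$ and $w\in\bbR\setminus\{0\}$. Take $\lambda_0=1$ for $\bbR^3$, $\lambda_0\in\bbS^1\setminus\{\pm1\}$ for $\bbS^3$, and $\lambda_0\in(-1,1)\setminus\{0\}$ for $\bbH^3$. Put
\[
h=\tfrac14(\lambda+\lambda^{-1}-\lambda_0-\lambda_0^{-1}),\qquad
\rho=\tfrac12-\tfrac12\sqrt{1+wh},
\]
and assume $1+wh\ge0$ on $\bbS^1$. The potentials of~\cite[\S8]{RS} are
\[
\xi=\begin{pmatrix}0&\lambda^{-1}\\ \lambda hQ&0\end{pmatrix}dz,\qquad
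Q=\frac{k^2wz^{k-2}}{4(z^k-1)^2}.
\]
Let $\Phi$ solve $d\Phi=\Phi\xi$ with $\Phi(0)=\id$. Let $M_0$ be its monodromy about $z=1$, and let $g=\diag(e^{i\pi/k},e^{-i\pi/k})$.

We use the following facts from~\cite[Lemma~6.2, Proposition~6.3, Lemma~8.2 and the proof of Lemma~8.3]{RS}. The monodromy group is generated by the $g^jM_0g^{-j}$, $0\le j<k$, and
\begin{equation}\label{eq:traces}
\tr M_0=2\cos2\pi\rho,\qquad \tr M_0g=2\cos(\pi/k).
\end{equation}
Each monodromy equals $\id$ at $\lambda_0^{\pm1}$, and has zero $\lambda$-derivative there if $\lambda_0=1$. The point $z=\infty$ is a smooth point of the resulting surface.

\subsection{Unitarizability}

The second column of $\Phi$ is $(\lambda^{-1}y_2,y_1)^t$, where $y_1=1+O(z^2)$ and $y_2=z+O(z^2)$ solve
\begin{equation}\label{eq:ode}
y''=\frac{k^2\rho(\rho-1)z^{k-2}}{(1-z^k)^2}\,y .
\end{equation}
Hence $M_0=DN(\rho)D^{-1}$, where $D=\diag(\lambda^{-1},1)$ and $N$ is an entire function of $\rho$. The identities~\eqref{eq:traces} hold for $N$ at all $\rho$, by analytic continuation.

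\begin{lemma}\label{lem:window}
For real $\rho\le\frac12$, the pair $(N(\rho),g)$ is unitarizable if and only if $\dist(\rho,\bbZ)<1/k$. On each interval $\abs{\rho+l}<1/k$, $l=0,1,2,\dots$, it has a unitarizer analytic in $\rho$.
\end{lemma}

\begin{proof}
Write $N=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ and $\tau=\cos2\pi\rho$. Solving~\eqref{eq:traces} gives $a=\bar d=\tau+i(\tau-1)\cot(\pi/k)$. Therefore
\begin{equation}\label{eq:bc}
bc=ad-1=-\frac{(1-\tau)\bigl(\tau-\cos(2\pi/k)\bigr)}{\sin^2(\pi/k)} .
\end{equation}
A positive definite form invariant under $g$ is a multiple of $\diag(\gamma,1)$ with $\gamma>0$. It is invariant under $N$ if and only if $c=-\gamma\bar b$.

If $\dist(\rho,\bbZ)>1/k$, then $bc>0$, and there is no such $\gamma$. If $\dist(\rho,\bbZ)=1/k$, then $bc$ has a simple zero. Exactly one of $b$ and $c$ vanishes, and again there is none. If $0<\dist(\rho,\bbZ)<1/k$, then $\gamma=-c/\bar b=-bc/\abs{b}^2$ is positive.

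It remains to examine $\rho=-l$. In the variable $u=z^k$, equation~\eqref{eq:ode} has exponents $\{0,1/k\}$, $\{\rho,1-\rho\}$ and $\{0,-1/k\}$ at $0$, $1$ and $\infty$. Thus
\begin{align*}
y_1&=(1-u)^\rho\,{}_2F_1\bigl(\rho,\rho-\tfrac1k;1-\tfrac1k;u\bigr),\\
y_2&=z(1-u)^\rho\,{}_2F_1\bigl(\rho,\rho+\tfrac1k;1+\tfrac1k;u\bigr).
\end{align*}
At $\rho=-l$ both series terminate, so $N(-l)=\id$. By~\eqref{eq:bc}, $bc$ has a double zero there, so $b$ and $c$ each have a simple zero. Hence $\gamma$ is analytic and positive across $-l$.
\end{proof}

\subsection{Constructing symmetric $k$-noids}

\begin{theorem}\label{thm:knoid}
The monodromy of $\xi$ has an $r$-unitarizer for some $r$ if and only if there is an integer $l\ge0$ with
\begin{equation}\label{eq:range}
\abs{\rho(1)+l}\le\tfrac1k\qquad\text{and}\qquad\abs{\rho(-1)+l}\le\tfrac1k .
\end{equation}
It is unitarizable on $\bbS^1$ if and only if this holds with both inequalities strict. Whenever~\eqref{eq:range} holds, $\xi$ induces a CMC immersion of the sphere punctured at $\{z^k=1\}$ into the corresponding space form.
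\end{theorem}

\begin{proof}
The unitary matrix $g$ normalizes the monodromy group. So that group and the group generated by $M_0$ and $g$ have the same function $\beta$. By Theorems~\ref{thm:main} and~\ref{thm:runi}, we may work with the pair $(M_0,g)$. The loop $D$ is unitary on $\bbS^1$ and commutes with $g$, so Lemma~\ref{lem:window} applies.

The image $\rho(\bbS^1)$ is the interval with endpoints $\rho(\pm1)$, and each value is taken at most twice. The intervals $\abs{\rho+l}\le1/k$ are disjoint, and $\rho$ is analytic in $\lambda$ while it stays in one of them. The first two assertions now follow from Lemma~\ref{lem:window} and Theorem~\ref{thm:runi}.

Assume~\eqref{eq:range}, and let $V$ be as in Theorem~\ref{thm:runi}. The monodromies of $V\Phi$ are holomorphic on $0<\abs{\lambda}\le1$ and unitary on $\bbS^1$. By reflection they are $r$-unitary loops for every $r$. Fix $r<\abs{\lambda_0}$. By uniqueness of the $r$-Iwasawa decomposition, they are also the monodromies of the unitary factor of $V\Phi$.

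The map $V$ is holomorphic and invertible at the Sym points. For $\bbH^3$ the Sym point $\lambda_0$ lies in the open disk. For $\bbR^3$ and $\bbS^3$ the Sym points are $\lambda_0^{\pm1}\in\bbS^1$, where $\rho=0$, and the monodromy is unitarizable near them. So the conjugated monodromies still equal $\id$ at the Sym points, with zero derivative in the case of $\bbR^3$. These are the closing conditions of~\cite[Theorem~7.2]{SKKR}.
\end{proof}

\begin{remark}
The existence theorem~\cite[Theorem~8.5]{RS} is the case $l=0$ with strict inequalities. In $\bbR^3$ and $\bbS^3$ only $l=0$ occurs, because $\rho$ vanishes somewhere on $\bbS^1$.

In $\bbH^3$ take $\lambda_0\in(0,1)$. The mean curvature is $H=(1+\lambda_0^2)/(1-\lambda_0^2)$, and $A=\frac12(\lambda_0+\lambda_0^{-1})$ equals $H/\sqrt{H^2-1}$. For $l\ge1$, condition~\eqref{eq:range} reads
\[
\frac{2\bigl((2l+1-2/k)^2-1\bigr)}{A-1}\le -w\le\frac{2\bigl((2l+1+2/k)^2-1\bigr)}{A+1}.
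\]
This interval of weights has non-empty interior exactly when
\[
\frac{H}{\sqrt{H^2-1}}>\frac{k^2l(l+1)+1}{k(2l+1)} .
\]
So every $l\ge1$ gives a further family of $k$-noids for all $H>1$ sufficiently close to $1$.
\end{remark}

\end{document}
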